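\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\df}{\varepsilon}
\newtheorem{thmintro}{Theorem}

\begin{document}
\title{$\alpha_i$-Metric Graphs: A Short Proof of Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an $\alpha_i$-metric graph, two shortest paths glued along a terminal edge form a walk that is at most $i$ longer than the distance between its ends. Dragan and Ducoffe (2024) used injective hulls and Helly graphs to show that these graphs have hyperbolicity at most $i+\lceil (i+1)/2\rceil$. We give a one-page proof that uses only the definitions. It yields the bound $(3i+1)/2$, which equals theirs for odd $i$ and is smaller by $1/2$ for even $i$. The same method gives a short self-contained proof of their second theorem, that $\alpha_1$-metric graphs are $1$-hyperbolic.
\end{abstract}

\section{Introduction}\label{sec:intro}

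All graphs are simple, connected and unweighted. We write $d(u,v)$ for the distance between two vertices, and $I(u,v)=\{x : d(u,x)+d(x,v)=d(u,v)\}$ for the \emph{interval} between them. This paper concerns two conditions on four vertices, with parameters $i\in\mathbb{N}$ and $\delta\ge 0$.
\begin{description}
\item[$\alpha_i$-metric property:] if $xy$ is an edge, $x\in I(p,y)$ and $y\in I(x,q)$, then
\[ d(p,q)\ge d(p,x)+d(x,q)-i. \]
\item[Four-point condition:] for all vertices $u,v,a,b$,
\[ d(u,v)+d(a,b)\le \max\{d(u,a)+d(v,b),\ d(u,b)+d(v,a)\}+2\delta. \]
\end{description}
The first defines the \emph{$\alpha_i$-metric} graphs and the second the \emph{$\delta$-hyperbolic} graphs.

\paragraph{Related work.}
The $\alpha_i$-metric property goes back to Chepoi~\cite{Ch86} and to Yushmanov and Chepoi~\cite{YuCh91}, and hyperbolicity to Gromov~\cite{Gr87}. Dragan and Ducoffe~\cite{DrDu24} gave four proofs that the former implies the latter. Three of them give a doubly exponential bound, $2^{10}(2i+1)$ and $3(i+1)$, respectively. The fourth gives their main theorem, $\delta\le i+\lceil (i+1)/2\rceil$. It takes place in the injective hull of the graph and relies on three earlier results: the hull has the same hyperbolicity as the graph~\cite{GDL22}, its shortest paths extend to shortest paths between original vertices~\cite{DrGu21}, and interval thinness controls hyperbolicity in Helly graphs~\cite{DrGu19}. It also needs a lemma on three disks and a bound on interval thinness from~\cite{DrDu23}.

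For $i=1$, they lower the bound to the optimal value $\delta=1$. This takes several pages of case analysis, based on the hull, on the classification of metric triangles in~\cite{BaCh03}, and on the forbidden isometric subgraph of~\cite{YuCh91}.

The argument closest to ours is the proof in~\cite{DrDu23} that two mutually distant vertices realize the diameter up to an error of $3i+2$. There, two vertices are projected onto the middle slice of an interval, and the thinness of that slice is used. Direct estimates of the four-point condition from interval thinness appear in~\cite{DrGu19} for Helly graphs, and in~\cite{DDHV24} for graphs with bounded metric triangles. They do not cover our setting, since metric triangles are unbounded already for $i=2$~\cite{DrDu24}.

\paragraph{Our Contributions.}
We prove the main theorem of~\cite{DrDu24}, with a slightly better constant, without leaving the graph.

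\begin{thmintro}[proved in Section~\ref{sec:general}]
The hyperbolicity of an $\alpha_i$-metric graph is at most $(3i+1)/2$.
\end{thmintro}

The new step is an extremal choice. Given $u,v,a,b$, we take a vertex of $I(u,v)$, as far from $u$ as possible, that lies almost between $u$ and one of $a,b$. This vertex turns out to lie almost between $v$ and the other one, and the four-point condition follows from the triangle inequality. The three lemmas that we need adapt ideas from~\cite{DrDu23}. Each is proved in Section~\ref{sec:prelim} by applying the definition to a single edge.

Section~\ref{sec:one}, which is not needed for the main theorem, treats the second theorem of~\cite{DrDu24} in the same way.

\begin{thmintro}[proved in Section~\ref{sec:one}]
The hyperbolicity of an $\alpha_1$-metric graph is at most $1$.
\end{thmintro}

No outside result is used in either proof. The references attached to the lemmas are for credit only.

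\section{Preliminaries}\label{sec:prelim}

We write $x\sim y$ for adjacency. The \emph{slices} of $I(u,v)$ are the sets $S_k(u,v)=\{x\in I(u,v): d(u,x)=k\}$, for $0\le k\le d(u,v)$. In particular, $S_1(x,w)$ consists of the neighbours of $x$ that are closer to $w$. The \emph{defect} of a vertex $x$ with respect to $p,q$ is
\[ \df_{pq}(x)=d(p,x)+d(x,q)-d(p,q). \]
It is nonnegative, and it vanishes exactly on $I(p,q)$. In this notation, the $\alpha_i$-metric property \emph{applied to $p,x,y,q$} reads:
\begin{equation}\label{eq:alpha}
x\sim y,\quad d(p,x)<d(p,y),\quad d(q,y)<d(q,x)\quad\Longrightarrow\quad \df_{pq}(x)=\df_{pq}(y)\le i.
\end{equation}

In the rest of this section the graph is $\alpha_i$-metric. The first lemma drops the requirement that $x$ and $y$ be adjacent. It is implicit in the proof of~\cite[Lemma~3]{DrDu23}.

\begin{lemma}\label{lem:path}
If $y\in I(x,q)$ and $d(p,x)<d(p,y)$, then $\df_{pq}(y)\le i$.
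\end{lemma}
\begin{proof}
On a shortest path from $x$ to $q$ through $y$, let $z$ be the first vertex with $d(p,z)\ge d(p,y)$. Then $d(z,q)\ge d(y,q)$, so $\df_{pq}(y)\le\df_{pq}(z)$. Since $z\ne x$, it has a predecessor $z'$, and~\eqref{eq:alpha} applied to $p,z',z,q$ gives $\df_{pq}(z)\le i$. \qed
\end{proof}

The second lemma is the projection step in the proof of~\cite[Lemma~4]{DrDu23}.

\begin{lemma}\label{lem:descent}
If $x\in S_k(u,v)$ satisfies $\df_{uw}(x)>i$ and $\df_{vw}(x)>i$, then $x$ has a neighbour in $S_k(u,v)$ that is closer to $w$.
\end{lemma}
\begin{proof}
The defects are positive, so $x\neq w$. Let $x'\in S_1(x,w)$. By~\eqref{eq:alpha}, $d(u,x')\le d(u,x)$ and $d(v,x')\le d(v,x)$. The right-hand sides sum to $d(u,v)$, so both inequalities are equalities. \qed
\end{proof}

The third lemma is~\cite[Lemma~2]{DrDu23} when $x$ and $y$ are in the same slice. Allowing consecutive slices lets us move one vertex at a time, which removes the auxiliary lemma and the case analysis used there.

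\begin{lemma}\label{lem:thin}
If $x,y\in I(u,v)$ and $|d(u,x)-d(u,y)|\le 1$, then $d(x,y)\le i+1$.
\end{lemma}
\begin{proof}
Take a counterexample minimizing $d(u,x)+d(u,y)$, with $d(u,x)\le d(u,y)$. Then $y\ne u$. Let $y'\in S_1(y,u)$. The pair $x,y'$ satisfies the hypothesis, so $d(x,y')\le i+1<d(x,y)$. Also $d(v,y)<d(v,y')$. Now~\eqref{eq:alpha} applied to $x,y',y,v$ gives $d(x,y)\le i+d(x,v)-d(y,v)\le i+1$, a contradiction. \qed
\end{proof}

\section{Hyperbolicity for arbitrary $i\ge 0$}\label{sec:general}

\begin{theorem}\label{thm:main}
Any four vertices $u,v,a,b$ of an $\alpha_i$-metric graph $G$ satisfy
\[ d(u,v)+d(a,b)\le \max\{d(u,a)+d(v,b),\ d(u,b)+d(v,a)\}+3i+1. \]
Hence $G$ is $\delta$-hyperbolic for $\delta=\frac{3i+1}{2}\le i+\left\lceil\frac{i+1}{2}\right\rceil$.
\end{theorem}
\begin{proof}
Among the vertices $x\in I(u,v)$ with $\df_{ua}(x)\le i$ or $\df_{ub}(x)\le i$, which include $u$, choose one maximizing $k=d(u,x)$. By the symmetry between $a$ and $b$, assume $\df_{ua}(x)\le i$. By the triangle inequality,
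\begin{align*}
d(u,v)+d(a,b)&\le d(u,x)+d(x,v)+d(a,x)+d(x,b)\\
&= d(u,a)+d(v,b)+\df_{ua}(x)+\df_{vb}(x).
\end{align*}
So it suffices to show that $\df_{vb}(x)\le 2i+1$. This is clear if $x=v$.

Otherwise, let $y$ be a vertex of $S_{k+1}(u,v)$ closest to $b$. The maximality of $k$ gives $\df_{ub}(y)>i$, which has two consequences. First, $\df_{vb}(y)\le i$, by Lemma~\ref{lem:descent} and the choice of $y$. Second, $y\notin I(x,b)$, by Lemma~\ref{lem:path} with $p=u$ and $q=b$. Using Lemma~\ref{lem:thin}, we get
\[ d(x,b)\le d(x,y)+d(y,b)-1\le d(y,b)+i. \]
Since $d(v,x)=d(v,y)+1$, it follows that $\df_{vb}(x)\le \df_{vb}(y)+i+1\le 2i+1$. \qed
\end{proof}

\section{The case of $\alpha_1$-metric graphs}\label{sec:one}

For $i=0$, the bound of Theorem~\ref{thm:main} is attained by $K_4$ minus an edge. For $i=1$ it gives $\delta\le 2$, and we now lower this to $1$, a value attained by some chordal graphs~\cite{BKM01}. Throughout this section the graph is $\alpha_1$-metric, so the conclusion of~\eqref{eq:alpha} can also be written as $d(p,q)\ge d(p,x)+d(y,q)$.

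\subsection{Intermediate Results}

We start with two local facts. Part~(a) is the clique condition for graphs with convex disks~\cite{SoCh83,YuCh91}, and part~(b) is close to the triangle-pentagon conditions of~\cite{CCG23}.

\begin{lemma}\label{lem:local}
{\rm (a)} Every slice $S_1(q,w)$ is a clique.

\noindent{\rm (b)} If $(p,q,r,s)$ is a shortest path and $d(w,p)=d(w,q)=d(w,s)+2$, then every $t\in S_1(p,w)$ is adjacent to both $q$ and $r$.
\end{lemma}
\begin{proof}
(a) If $t,r\in S_1(q,w)$ were distinct and nonadjacent, then~\eqref{eq:alpha} applied to $t,q,r,w$ would give $d(t,w)\ge 1+d(r,w)$, which is false.

(b) Put $h=d(w,p)$, so that $d(w,t)=d(w,r)=h-1$. Suppose $t\not\sim q$. Then~\eqref{eq:alpha} applied to $t,p,q,s$ gives $d(t,s)\ge 3>d(t,q)$. As $s\in I(q,w)$, Lemma~\ref{lem:path} yields $\df_{tw}(s)\le 1$. But $\df_{tw}(s)\ge 3+(h-2)-(h-1)=2$. Hence $t\sim q$. Now $t,r\in S_1(q,w)$, and $t\ne r$ because $d(p,r)=2$. So $t\sim r$ by~(a). \qed
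\end{proof}

The next statement is also used in~\cite{DrDu24}, where it is derived from results of~\cite{DrDu23,SoCh83,YuCh91}.

\begin{lemma}\label{lem:triangle}
Adjacent vertices $p,q\in S_k(u,v)$ have a common neighbour in $S_{k-1}(u,v)$.
\end{lemma}
\begin{proof}
If $k=1$, take $u$. Otherwise pick $r\in S_1(q,u)$ and $s\in S_1(r,u)$. If $d(p,s)=3$, apply Lemma~\ref{lem:local}(b) with $w=u$. If not, then $d(p,s)=2$, and we let $t$ be a common neighbour of $p$ and $s$. Both $t$ and $r$ lie in $S_1(s,v)\subseteq S_{k-1}(u,v)$, so $d(t,r)\le 1$ by Lemma~\ref{lem:local}(a). Therefore $t\sim q$ or $r\sim p$, since otherwise~\eqref{eq:alpha} applied to $t,p,q,r$ would give $d(t,r)\ge 2$. \qed
\end{proof}

The following consequence replaces all the constructions of forbidden subgraphs in~\cite{DrDu24}.

\begin{lemma}\label{lem:key}
If $p\in S_k(u,v)$ satisfies $\df_{uw}(p)\ge 2$ and $\df_{vw}(p)\ge 1$, then no neighbour of $p$ in $S_k(u,v)$ is farther from $w$ than $p$ is.
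\end{lemma}
\begin{proof}
Suppose that $q$ is such a neighbour, so that $\df_{vw}(q)=\df_{vw}(p)+1\ge 2$. By Lemma~\ref{lem:triangle}, some $c\in S_{k-1}(u,v)$ is adjacent to $p$ and $q$. If $d(w,p)<d(w,c)$, then~\eqref{eq:alpha} applied to $u,c,p,w$ gives $\df_{uw}(p)\le 1$. Otherwise $d(w,c)<d(w,q)$, and~\eqref{eq:alpha} applied to $v,q,c,w$ gives $\df_{vw}(q)\le 1$. Both are contradictions. \qed
\end{proof}

Our last tool is a one-sided version of~\cite[Lemma~5]{BaCh03}.

\begin{lemma}\label{lem:shortcut}
Let $y\sim z$ with $d(u,y)<d(u,z)$ and $d(b,z)<d(b,y)$. If $\df_{ub}(y)>0$, then some $p\in S_1(y,u)$ satisfies $d(b,p)=d(b,y)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:alpha}, $\df_{ub}(y)=\df_{ub}(z)=1$. Let $p$ be a vertex of $I(u,y)\cap I(u,b)$ closest to $y$, and let $P$ be a shortest $(p,y)$-path followed by the edge $yz$. The distance to $u$ grows at each step of $P$. So $P$ is a shortest path, and $\df_{ub}$ never decreases along it. By the choice of $p$, this defect is $0$ at $p$ and $1$ on the rest of $P$. In other words, the first step of $P$ preserves the distance to $b$, and every later step decreases it.

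If $p\sim y$, we are done. Otherwise $P$ begins with four vertices $p,q,r,s$, where $r\in I(p,y)$. Pick $t\in S_1(p,b)\subseteq I(u,b)$. By Lemma~\ref{lem:local}(b), $t\sim r$. So $t$ also lies in $I(u,y)$ and is closer to $y$ than $p$ is, a contradiction. \qed
\end{proof}

\subsection{Hyperbolicity}

\begin{theorem}\label{thm:one}
Any four vertices $u,v,a,b$ of an $\alpha_1$-metric graph $G$ satisfy
\[ d(u,v)+d(a,b)\le \max\{d(u,a)+d(v,b),\ d(u,b)+d(v,a)\}+2. \]
Hence $G$ is $1$-hyperbolic.
\end{theorem}
\begin{proof}
Suppose that the inequality fails. Expanding the defects, we see that every $y\in I(u,v)$ satisfies
\begin{equation}\label{eq:sums}
\df_{ua}(y)+\df_{vb}(y)\ge 3+\df_{ab}(y),\qquad \df_{ub}(y)+\df_{va}(y)\ge 3+\df_{ab}(y).
\end{equation}

\begin{claim}
Some $y\in I(u,v)\cap I(a,b)$ has $\df_{ua}(y),\df_{va}(y),\df_{ub}(y),\df_{vb}(y)$ all positive.
\end{claim}
Exchanging $a$ and $b$ if needed, assume $d(u,a)-d(v,a)\ge d(u,b)-d(v,b)$. Put $k=\lceil (d(u,v)+d(u,b)-d(v,b))/2\rceil$, so that $0\le k\le d(u,v)$. For $y\in S_k(u,v)$ and any vertex $w$, we have $\df_{uw}(y)-\df_{vw}(y)=2k-d(u,v)-d(u,w)+d(v,w)$. Hence
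\begin{equation}\label{eq:diffs}
\df_{ua}(y)-\df_{va}(y)\ \le\ \df_{ub}(y)-\df_{vb}(y)\ \in\ \{0,1\}.
\end{equation}
Let $y$ be a vertex of $S_k(u,v)$ closest to $b$. By Lemma~\ref{lem:descent} and~\eqref{eq:diffs}, $\df_{vb}(y)\le 1$.

Suppose $\df_{ua}(y)\ge 3$. Then $\df_{va}(y)\ge 2$ by~\eqref{eq:diffs}, so Lemma~\ref{lem:descent} gives a neighbour $p\in S_k(u,v)$ of $y$ that is closer to $a$. It satisfies $\df_{ua}(p)\ge 2$ and $\df_{va}(p)\ge 1$, contrary to Lemma~\ref{lem:key}. Thus $\df_{ua}(y)\le 2$, and~\eqref{eq:sums} forces $\df_{ua}(y)=2$, $\df_{vb}(y)=1$ and $\df_{ab}(y)=0$. The other two defects are positive by~\eqref{eq:diffs}. {\hfill $\diamond$}

\medskip
Fix $y$ as in the claim. Each of the two sums in~\eqref{eq:sums} has a term that is at least $2$, and these two terms have an index in common. Our assumption and the statement of the claim are invariant under exchanging $u$ with $v$, $a$ with $b$, or $(u,v)$ with $(a,b)$. So we may assume $\df_{ua}(y)\ge 2$ and $\df_{va}(y)\ge 2$.

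As $\df_{ub}(y)>0$, we have $y\ne b$. Pick $z\in S_1(y,b)$. It is farther from $a$ than $y$ is, so by Lemma~\ref{lem:key} it is not in the slice of $I(u,v)$ that contains $y$. Exchanging $u$ and $v$ if needed, we get $d(u,y)<d(u,z)$. Lemma~\ref{lem:shortcut} now gives $p\in S_1(y,u)$ with $d(b,p)=d(b,y)$. Moreover $d(a,p)\le d(a,y)$, since otherwise~\eqref{eq:alpha} applied to $u,p,y,a$ would give $\df_{ua}(y)\le 1$.

Thus $p$ and $y$ are neighbours in one slice of $I(a,b)$, and $p$ is farther from $v$ than $y$ is. Since $\df_{av}(y)\ge 2$ and $\df_{bv}(y)\ge 1$, this contradicts Lemma~\ref{lem:key}, applied to the vertex $y$ of $I(a,b)$ with $w=v$. \qed
\end{proof}

\section{Conclusion}\label{sec:ccl}

Both hyperbolicity theorems of~\cite{DrDu24} follow from the definition by comparing defects within slices. All our extremal choices minimize a nonnegative integer or maximize a bounded one, so the proofs apply to infinite graphs as well. Dragan and Ducoffe conjecture that the optimal bound is $(i+1)/2$. Theorems~\ref{thm:main} and~\ref{thm:one} recover the known cases $i=0$ and $i=1$. We do not settle the conjecture for $i\ge 2$.

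\end{document}
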